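\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

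\begin{document}
\title{Parameter Estimation of Heavy-Tailed Moving Averages\\ over the Whole Memory Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study parametric estimation for moving averages driven by a symmetric $\beta$-stable L\'evy process. For kernels of order $x^{-\alpha}$ at infinity, Ljungdahl and Podolskij obtained an asymptotically normal minimal contrast estimator when $\alpha\beta>2$. We replace their decay assumption by a summability condition, which is also necessary when the model contains a scale parameter. For smoothly parametrized kernels we then construct a multiscale estimator that is asymptotically normal at rate $\sqrt n$ in the whole range $\alpha\beta>1$. No regularity in the time variable is required. The range is optimal: for $\alpha\beta=1$ there is a model in which no estimator is $\sqrt n$-consistent.
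\end{abstract}

\section{Introduction}

Inference for stable moving averages has developed alongside the limit theory for their bounded functionals. Central limit theorems go back to \cite{Hsing,PT}, and quantitative versions were obtained by analysis on Poisson space in \cite{BPT,ALT}. Results of this kind underlie the estimators for the linear fractional stable motion in \cite{MOP,LP20}, for one-parameter kernels in \cite{LP19}, and for multi-parameter kernels in the paper of Ljungdahl and Podolskij \cite{LP}, which is our starting point.

The processes in question are
\begin{equation}\label{eq:MA}
X_t=\int_\R g(t-s)\dd L_s,\qquad t\in\Z,
\end{equation}
where $L$ is a L\'evy process with $\E e^{iuL_1}=e^{-|u|^\beta}$, $\beta\in(0,2)$, and $g\in\cL^\beta(\R)$. The usual hypothesis on the kernel is
\begin{equation}\label{eq:power}
|g(x)|\le K\bigl(x^\gamma\one_{[0,1)}(x)+x^{-\alpha}\one_{[1,\infty)}(x)\bigr),\qquad\gamma>-1/\beta .
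\end{equation}
It guarantees that $X$ exists as soon as $\alpha\beta>1$. The main theorem of \cite{LP} concerns the estimator that fits the joint empirical characteristic function of $m$ consecutive observations. It gives strong consistency and asymptotic normality at rate $\sqrt n$ when $\alpha\beta>2$.

This restriction reflects the available limit theory. The weakest short memory condition that we know of is
\begin{equation}\label{eq:old}
\sum_{k\in\Z}\int_\R|g(x)g(x+k)|^{\beta/2}\dd x<\infty .
\end{equation}
It is implied by the assumptions of \cite{PT,ALT}, and was recently used for power functionals in \cite{SS}. For $1<\alpha\beta<2$ partial sums typically have stable limits and slower rates \cite{Sur,BHP}, and the estimators of \cite{MOP,LP20} inherit this behaviour. The boundary $\alpha\beta=2$ is treated for linear processes in \cite{XXY}. For the linear fractional stable motion one can often return to short memory by taking higher order increments, but this relies on the smoothness of $g$ in the time variable.

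The purpose of this paper is to determine when the rate $\sqrt n$ can be attained. We prove three results.
\begin{enumerate}
\item The estimator of \cite{LP} is asymptotically normal at rate $\sqrt n$ if
\begin{equation}\label{eq:S}
\sum_{k\in\Z}\zeta_k(g)<\infty,\qquad\text{where}\quad\zeta_k(g)=\int_\R\bigl(|g(x)|\wedge|g(x+k)|\bigr)^\beta\dd x .
\end{equation}
In models with a scale parameter this condition is also necessary (Theorem~\ref{thm:MCE}).
\item A different estimator is asymptotically normal at rate $\sqrt n$ for all $\alpha\beta>1$, provided the kernel depends smoothly on the parameter (Theorem~\ref{thm:main}). This is our main result.
\item At $\alpha\beta=1$ there may be no $\sqrt n$-consistent estimator at all. The smoothness in the parameter cannot be dropped either (Theorem~\ref{thm:lower}).
\end{enumerate}

An integral version of \eqref{eq:S} appears in \cite[Theorem~3.5]{MORS}, where its failure is shown to imply long range dependence of excursion indicators for non-negative kernels. Our proof of sufficiency combines kernel truncation, as in \cite{Hsing,PT}, with the Poisson space viewpoint of \cite{BPT,ALT}. The new estimator uses functions of high Appell rank, a notion familiar from the limit theory (see \cite{BHP}) and related to higher order Neyman orthogonality \cite{MSZ}. It aggregates them by a recursive truncation, reminiscent of the remedian \cite{RB}. The main new ingredient is a way of truncating that preserves the rank.

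Section~\ref{sec:main} contains the assumptions, the two estimators and the results. All proofs are in Appendix~\ref{sec:proofs}.

\section{The setting and main results}\label{sec:main}

\subsection{The model and assumptions}

We observe $X_1,\dots,X_n$ from \eqref{eq:MA} with $g=g_\xi$, where $\xi=(\beta,\theta)$ ranges over an open set $\Xi\subseteq(0,2)\times\R^d$. The true value $\xi_0$ lies in the interior $\cK^\circ$ of a given compact set $\cK\subset\Xi$. For $m\in\mathbb N$ put $Z_t=(X_{t+1},\dots,X_{t+m})$ and
\[
\varphi_\xi(u)=\E_\xi e^{i\langle u,Z_0\rangle}=\exp\Bigl(-\Bigl\|\sum_{k=1}^mu_kg_\xi(\cdot+k)\Bigr\|_\beta^\beta\Bigr).
\]
Fix a continuous weight $w>0$ on $\R^m_+$ with $\int(1+|u|^2)w(u)\dd u<\infty$. We write $\langle\cdot,\cdot\rangle_w$ and $\|\cdot\|_w$ for the inner product and norm of $\cL^2_w(\R_+^m)$.

\medskip\noindent\textbf{Assumption (A).}
\begin{enumerate}
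\item[(1)] $0<\|g_\xi\|_\beta<\infty$ for all $\xi\in\Xi$.
\item[(2)] The map $\xi\mapsto\varphi_\xi\in\cL^2_w(\R^m_+)$ is injective.
\item[(3)] For each $u\in\R^m_+$ the map $\xi\mapsto\varphi_\xi(u)$ is $C^2$, and its first and second derivatives are locally dominated in $\cL^2_w(\R^m_+)$.
\item[(4)] For each $\xi$ the functions $\partial_{\xi_i}\varphi_\xi$, $1\le i\le d+1$, are continuous and linearly independent on $\R^m_+$.
\end{enumerate}
These are the identifiability and smoothness conditions of \cite{LP}, without any decay assumption. The next assumption is used only for the multiscale estimator.

\medskip\noindent\textbf{Assumption (B).} The kernels vanish on $(-\infty,0)$, and $\xi\mapsto g_\xi(x)$ is $C^1$ for each $x$. Every $\xi^*=(\beta^*,\theta^*)\in\Xi$ has a neighbourhood $U$ with the following properties.
\begin{enumerate}
\item[(1)] There is a function $\bar g$ with $|g_\xi|+|\nabla_\xi g_\xi|\le\bar g$ for $\xi\in U$, such that for some $K>0$, $\alpha>1/\beta^*$ and $\beta'>\beta^*$,
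\[
\bar g(x)\le Kx^{-\alpha}\quad\text{for }x\ge K,\qquad\int_0^K\bar g(x)^{\beta'}\dd x<\infty .
\]
\item[(2)] If $\beta^*\le1$, then $\nabla_\xi g_\xi=0$ almost everywhere on $\{g_\xi=0\}$ for $\xi\in U$, and for some $p>1$,
\[
\sup_{\xi\in U}\int_{\{g_\xi\ne0\}}|\nabla_\xi g_\xi/g_\xi|^p\,|g_\xi|^\beta\dd x<\infty .
\]
\end{enumerate}

We say that the model \emph{has a scale parameter} if $g_\xi=\theta_1h_\xi$, where $\theta_1>0$ and $h_\xi$ does not depend on $\theta_1$.

\begin{example}[Rough kernels]
Let $h$ be any bounded measurable function that vanishes on $(-\infty,0)$, is not almost everywhere zero, and is $O(x^{-\alpha})$ for some $\alpha>1/2$. The model $g_{\beta,\sigma}=\sigma h$, with $\sigma>0$ and $1/\alpha<\beta<2$, satisfies (B). It satisfies (A) with $m=1$, since $\varphi_\xi(u)=\exp(-\sigma^\beta\|h\|_\beta^\beta u^\beta)$. Taking increments need not improve the decay of such a kernel.
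\end{example}

\begin{example}[Linear fractional stable noise]
Let $g_\xi(x)=\sigma(x_+^{H-1/\beta}-(x-1)_+^{H-1/\beta})$ with $1/\beta<H<1$. Here $\alpha\beta=1+\beta(1-H)\in(1,2)$, so \eqref{eq:S} fails. The kernel is non-negative and differentiation in $\xi$ only produces logarithmic factors, which gives (B) and (A)(3). The remaining parts of (A) hold with $m=2$, because $-\log\varphi_\xi$ takes the values $c$, $2^\beta c$ and $2^{H\beta}c$ at $(1,0)$, $(2,0)$ and $(1,1)$, where $c=\|g_\xi\|_\beta^\beta$.
\end{example}

\subsection{Parametric estimation via the minimal contrast approach}

Following \cite{LP}, define
\[
\varphi_n(u)=\frac1n\sum_{t=0}^{n-m}\cos\langle u,Z_t\rangle,\qquad\xi_n\in\argmin_{\xi\in\cK}\|\varphi_n-\varphi_\xi\|_w .
\]
All minimizers are chosen measurably. Put
\[
\Gamma=\bigl(\langle\partial_{\xi_i}\varphi_{\xi_0},\partial_{\xi_j}\varphi_{\xi_0}\rangle_w\bigr)_{i,j},\qquad f_0(x)=\int_{\R^m_+}\cos\langle u,x\rangle\,\nabla_\xi\varphi_{\xi_0}(u)\,w(u)\dd u .
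\]

\begin{theorem}\label{thm:MCE}
Suppose that Assumption (A) holds, and write $\zeta_k=\zeta_k(g_{\xi_0})$.
\begin{enumerate}
\item[(i)] $\xi_n\to\xi_0$ almost surely, and $|\xi_n-\xi_0|^2=O_\P\bigl(n^{-1}\sum_{|k|<n}\zeta_k\bigr)$.
\item[(ii)] If $\sum_k\zeta_k<\infty$, then $\Sigma=\sum_{k\in\Z}\cov(f_0(Z_0),f_0(Z_k))$ converges absolutely and
\[
\sqrt n(\xi_n-\xi_0)\xrightarrow{\ \cL\ }\mathcal N_{d+1}(0,\Gamma^{-1}\Sigma\Gamma^{-1}).
\]
\item[(iii)] If $\sum_k\zeta_k=\infty$ and the model has a scale parameter, then no subsequence of $\sqrt n(\xi_n-\xi_0)$ is tight.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\zeta_k(g)\le2\int_{|x|\ge|k|/2}|g|^\beta\dd x$, condition \eqref{eq:S} holds whenever $\int|x||g(x)|^\beta\dd x<\infty$. This covers \eqref{eq:power} with $\alpha\beta>2$. The condition is strictly weaker than \eqref{eq:old}. For instance, if $|g(x)|^\beta=x^{-2}(\log x)^{-b}\one_{\{x\ge2\}}$, then \eqref{eq:S} means $b>1$ and \eqref{eq:old} means $b>2$.

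In Theorem~\ref{thm:MCE} compactness is used only for consistency. The other conclusions hold for any consistent sequence of minimizers over $\Xi$. When comparing the limit with the formula in \cite{LP}, note that the Hessian of the squared contrast is $2\Gamma$.
\end{remark}

\subsection{A multiscale estimator}\label{sec:construction}

Long memory affects a partial sum in two ways. Jumps in the distant past perturb many observations slightly, and a rare very large jump spoils a long stretch of observations. Functions of high rank remove the first effect, and truncation of block sums at every scale removes the second. A direct truncation would destroy the rank. We therefore average over the large jumps, truncate, and then undo the averaging.

Let $\eta$ be a Poisson process on $\R^2$ with Lebesgue intensity. For $z=(s,v)$ put
\[
y_t^\xi(z)=c_\beta\sgn(v)|v|^{-1/\beta}g_\xi(t-s),\qquad c_\beta^{-\beta}=\int_\R(1-\cos|v|^{-1/\beta})\dd v .
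\]
A Borel set $A\subseteq\R^2$ is \emph{symmetric} if it is invariant under $v\mapsto-v$. For such a set let
\[
X^\xi_t(A)=\sum_{z\in\eta\cap A}y_t^\xi(z),
\]
understood as the limit in probability of the sums over $A\cap[-R,R]^2$. The process $X^\xi=X^\xi(\R^2)$ has the law of \eqref{eq:MA} with parameter $\xi$, and disjoint sets give independent processes.

A function on $\R^T$ is applied to the coordinates $1,\dots,T$ of a process, unless another block is indicated. A family $\psi=(\psi^\xi)$ of such functions has \emph{rank $\kappa$} if $\E[\partial^a\psi^\xi(X^\xi)]=0$ for all $\xi$ and all multi-indices $a$ with $0\le|a|<\kappa$. Here $\partial^a$ acts on the spatial variable.

By (B) and compactness there are $\delta\in(0,1/2)$ and $C$ such that
\begin{equation}\label{eq:delta}
|g_\xi(x)|^\beta\le Cx^{-1-2\delta}\qquad\text{for }x\ge C,\ \xi\in\cK .
\end{equation}
With $p\in(1,2)$ from Lemma~\ref{lem:diff}, set $\eps=\delta(1-1/p)/50$ and $\kappa=\lceil24/\delta\rceil$. Lemma~\ref{lem:rank} provides a family $f^\xi:\R^m\to\R^{d+1}$ of rank $\kappa$, and a linear projection $\Pi$ onto the families of rank $\kappa$. Let $T_0$ be a large multiple of $m$, and define
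\[
q_k=\lceil T_k^{4\eps}\rceil,\quad T_{k+1}=q_kT_k,\quad\tau_k=T_0^{1/2}T_k^{1/2+\eps},\quad B_{k,j}=\Z\cap((j-1)T_k,jT_k].
\]
The jumps that count as large at step $k$ are those in
\[
A_k=\bigl\{(s,v):|v|\le T_k^\delta\bigl(T_k\vee\dist(s,[0,T_{k+1}])\bigr)^{-1-2\delta}\bigr\}.
\]
This set has measure $\lambda_k\le Cq_kT_k^{-\delta}$. For bounded functions on $\R^{T_{k+1}}$ let
\[
\cA_k\psi^\xi(x)=\E\,\psi^\xi(x+X^\xi(A_k)),\qquad\cD_k\psi^\xi(x)=e^{2\lambda_k}\E\bigl[(-1)^{\eta(A_k)}\psi^\xi(x+X^\xi(A_k))\bigr].
\]
If $\Lambda$ is the image of Lebesgue measure on $A_k$ under $(y^\xi_t)_{1\le t\le T_{k+1}}$, these operators are convolutions with $e^{-\lambda_k}\sum_j\Lambda^{*j}/j!$ and $e^{\lambda_k}\sum_j(-\Lambda)^{*j}/j!$. Hence $\cD_k=\cA_k^{-1}$.

Fix $\chi\in C_c^\infty(\R^{d+1},\R^{d+1})$ with $|\chi|\le3$ and $\chi(x)=x$ for $|x|\le2$, and put $\chi_k=\tau_{k+1}\chi(\cdot/\tau_{k+1})$. Define $\psi_k^\xi:\R^{T_k}\to\R^{d+1}$ recursively by
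\begin{equation}\label{eq:rec}
\begin{gathered}
\psi_0(x)=\sum_{j=0}^{T_0/m-1}f(x_{jm+1},\dots,x_{jm+m}),\qquad S_k(x)=\sum_{j=1}^{q_k}\psi_k(x_{B_{k,j}}),\\
\psi_{k+1}=\Pi\,\cD_k\bigl(\chi_k\circ\cA_kS_k\bigr).
\end{gathered}
\end{equation}
These are deterministic functions that do not involve $\xi_0$. For $T_{k+1}\le N<T_{k+2}$ put
\[
\Psi_N(\xi)=\frac1N\sum_{1\le j\le N/T_k}\psi_k^\xi(X_{B_{k,j}}).
\]
An \emph{$N$-update} replaces an estimate $\tilde\xi$ by a minimizer of $|\Psi_N|$ over the closed ball with centre $\tilde\xi$ and radius $N^{-1/2+\eps}$. It leaves $\tilde\xi$ unchanged if $N<T_1$ or if the ball is not contained in $\cK^\circ$.

Choose $j_0$ with $(1-\eps)^{j_0}\le2\delta$ and let $N_j=\lfloor n^{(1-\eps)^j}\rfloor$. The estimator $\widehat\xi_n$ is obtained from $\xi_n$ by performing the $N_j$-updates for $j=j_0,j_0-1,\dots,0$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions (A) and (B) hold, and let $T_0$ be sufficiently large, independently of $\xi_0$ and $n$. Then for every $\xi_0\in\cK^\circ$:
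\begin{enumerate}
\item[(i)] $\widehat\xi_n\to\xi_0$ almost surely.
\item[(ii)] There is a covariance matrix $V(\xi_0)$ such that
\[
\sqrt n(\widehat\xi_n-\xi_0)\xrightarrow{\ \cL\ }\mathcal N_{d+1}(0,V(\xi_0)).
\]
\end{enumerate}
\end{theorem}

The construction is designed to establish the rate. We make no claim about efficiency or finite sample performance.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Fix $\beta_0\in(0,2)$ and a sequence $1\le\omega_n\to\infty$. There are two families of bounded kernels, indexed by $(\beta,\theta)\in(0,2)\times(1,2)$, which vanish on $(-\infty,0)$, satisfy Assumption (A) with $m=1$, and have the following properties at $\beta=\beta_0$.
\begin{enumerate}
\item[(i)] The first satisfies \eqref{eq:power} with $\alpha\beta=1$, and $\sum_{|k|\le n}\zeta_k=O(\omega_n)$. It depends on $\theta$ only through its value $(2\theta)^{1/\beta}$ on $[0,1/2)$.
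\item[(ii)] The second satisfies \eqref{eq:power} with $\alpha\beta=5/4$, uniformly in $\theta$.
\end{enumerate}
In both models, even if $\beta=\beta_0$ is known, for every sequence of estimators $\widehat\theta_n$ the set of $\theta$ at which $\sqrt n(\widehat\theta_n-\theta)$ is tight has Lebesgue measure zero.
\end{theorem}

The first model shows that the range $\alpha\beta>1$ cannot be enlarged. It also shows that arbitrarily slow divergence in \eqref{eq:S} can defeat all estimators. The second shows that Theorem~\ref{thm:main} needs some regularity of $\xi\mapsto g_\xi$ beyond (A).

\begin{remark}
A scale parameter cannot be estimated faster than $\sqrt n$, locally uniformly. Indeed, write $L$ as a subordinated Brownian motion. Given the subordinator, the sample is $\theta_1$ times a centred Gaussian vector of dimension $n$. Changing $\theta_1$ to $(1+h)\theta_1$, $|h|\le1/2$, therefore changes its law by at most $C\sqrt n|h|$ in total variation.
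\end{remark}

\appendix
\section{Proofs}\label{sec:proofs}

We realize the observations as $X=X^{\xi_0}$, and let $\cF_t$ be generated by the points $(s,v)$ of $\eta$ with $s\le t$. Time shifts of $\eta$ are mixing, so all stationary sequences constructed from $\eta$ below are mixing and ergodic. The letters $c$ and $C$ denote positive constants whose values may vary.

\subsection{Proof of Theorem~\ref{thm:MCE}}

Let $D_zF$ be the change in a functional $F$ of $\eta$ when the point $z$ is added. For square integrable $F$ and $G$ with square integrable differences, the covariance identity in \cite[Chapter~20]{LastPenrose} gives
\begin{equation}\label{eq:cov}
|\cov(F,G)|\le\int_{\R^2}\|D_zF\|_2\|D_zG\|_2\dd z .
\end{equation}

\begin{lemma}\label{lem:clt}
Let $h:\R^m\to\R$ satisfy $|h(x+y)-h(x)|\le M(1\wedge|y|)$. Then
\[
\sum_{t,t'=0}^{n-m}|\cov(h(Z_t),h(Z_{t'}))|\le CM^2n\sum_{|k|<n}\zeta_k .
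\]
If moreover $\sum_k\zeta_k<\infty$ and $h$ has a uniformly continuous gradient, then $n^{-1/2}\sum_{t=0}^{n-m}(h(Z_t)-\E h(Z_0))$ converges in law to a centred normal variable. Its variance is the absolutely convergent series $\sum_k\cov(h(Z_0),h(Z_k))$.
\end{lemma}

\begin{proof}
The set $\{z:|y_t(z)|\wedge|y_{t'}(z)|>r\}$ has measure $2c_\beta^\beta r^{-\beta}\zeta_{t-t'}$. Put
\[
H_g(z)=\sum_{t=1}^n1\wedge|y_t(z)|=\int_0^1\sum_{t=1}^n\one_{\{|y_t(z)|>r\}}\dd r .
\]
Since $\int_0^1r^{-\beta/2}\dd r<\infty$, Minkowski's inequality gives
\begin{equation}\label{eq:H}
\int H_g(z)^2\dd z\le Cn\sum_{|k|<n}\zeta_k(g).
\end{equation}
As $\sum_t\|D_zh(Z_t)\|_2\le mMH_g(z)$, the first claim follows from \eqref{eq:cov}. Under \eqref{eq:S}, dividing by $n$ and letting $n\to\infty$ shows that the covariances are absolutely summable.

Let $Z_t^R$ be built from the kernel $g^R=g\one_{[-R,R]}$. There is a bounded function $\omega$ with $\omega(0+)=\omega(0)=0$ such that
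\[
|h(x+y)-h(x)-h(x'+y)+h(x')|\le\omega(|x-x'|)(1\wedge|y|).
\]
Hence $F=\sum_t(h(Z_t)-h(Z_t^R))$ satisfies
\[
\|D_zF\|_2\le CH_{g-g^R}(z)+C\|\omega(|Z_0-Z_0^R|)\|_2\,H_g(z).
\]
By dominated convergence $\sum_k\zeta_k(g-g^R)\to0$. So \eqref{eq:cov} and \eqref{eq:H} give $\sup_n\var(F)/n\to0$ as $R\to\infty$. The sequence $(h(Z^R_t))$ is bounded, stationary and finitely dependent. It satisfies the central limit theorem, and the second claim follows.
\end{proof}

\subsubsection{Convergence of the estimator}

The ergodic theorem, Fubini's theorem and dominated convergence give $\|\varphi_n-\varphi_{\xi_0}\|_w\to0$ almost surely. Moreover $\|\varphi_{\xi_n}-\varphi_{\xi_0}\|_w\le2\|\varphi_n-\varphi_{\xi_0}\|_w$. Since $\xi\mapsto\varphi_\xi$ is continuous and injective on the compact set $\cK$, we obtain $\xi_n\to\xi_0$.

Eventually $\langle\varphi_n-\varphi_{\xi_n},\nabla_\xi\varphi_{\xi_n}\rangle_w=0$. By (A)(3) this can be written as
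\begin{equation}\label{eq:lin}
(\Gamma+o(1))(\xi_n-\xi_0)=\langle\varphi_n-\varphi_{\xi_0},\nabla_\xi\varphi_{\xi_0}\rangle_w=\frac1n\sum_{t=0}^{n-m}f_0(Z_t)-\E f_0(Z_0).
\end{equation}
The matrix $\Gamma$ is invertible by (A)(4). By the Cauchy--Schwarz inequality $\int(1+|u|)|\nabla_\xi\varphi_{\xi_0}|w\dd u<\infty$, so $f_0$ is bounded and has a bounded, uniformly continuous derivative. Lemma~\ref{lem:clt} and the Cram\'er--Wold device now give (i) and (ii).

\subsubsection{Necessity of the summability condition}

With a scale parameter, $-\partial_{\theta_1}\varphi_\xi=-\beta\theta_1^{-1}\varphi_\xi\log\varphi_\xi$ is bounded and almost everywhere positive. Put
\[
\mu(\mathrm du)=-\partial_{\theta_1}\varphi_{\xi_0}(u)w(u)\dd u,\qquad F_n(X)=n\int(\varphi_n-\varphi_{\xi_0})\dd\mu .
\]
Suppose that (iii) fails. By \eqref{eq:lin}, $F_n(X)/\sqrt n$ is tight along a subsequence, to which we restrict $n$.

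Let $N_R(s,v)$ be the number of $t\in\Z$ with $|t-s|\le R$ and $|y_t(s,v)|>1$. This function is $1$-periodic in $s$. The numbers $\sigma_R^2=\int_{[0,1)\times\R}N_R^2\dd z$ are finite and increase to $2c_\beta^\beta\sum_k\zeta_k=\infty$. Let $\eta'$ be an independent Poisson process with intensity
\[
\phi(s,v)=\frac{N_R(s,v)\one_{[0,n)}(s)}{\sigma_R\sqrt n},
\]
and put $W_t=\sum_{z\in\eta'}y_t(z)$. The density of the law of $\eta+\eta'$ with respect to that of $\eta$ has second moment $\exp(\int\phi^2)=e$. Also, $W$ is symmetric. By the Cauchy--Schwarz inequality there is thus an $M$, independent of $R$ and $n$, such that
\begin{equation}\label{eq:contra}
\P(V_n>M\sqrt n)\le\tfrac1{10},\qquad\text{where }V_n=2F_n(X)-F_n(X+W)-F_n(X-W).
\end{equation}

Write $\mathbf W_t=(W_{t+1},\dots,W_{t+m})$ and $Q=\sum_{t=0}^{n-m}1\wedge|\mathbf W_t|^2$. Then
\[
V_n=2\sum_{t=0}^{n-m}\int\cos\langle u,Z_t\rangle\,(1-\cos\langle u,\mathbf W_t\rangle)\,\mu(\mathrm du).
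\]
The measure $\varphi_{\xi_0}\mu$ is non-zero and absolutely continuous, so $\int(1-\cos\langle u,x\rangle)\varphi_{\xi_0}\dd\mu\ge c(1\wedge|x|^2)$. Therefore $\E[V_n\mid W]\ge cQ$. By mixing and dominated convergence,
\[
\iint(1+|u|^2)(1+|u'|^2)\,|\cov(\cos\langle u,Z_0\rangle,\cos\langle u',Z_k\rangle)|\,\mu(\mathrm du)\mu(\mathrm du')\longrightarrow0
\]
as $|k|\to\infty$. Hence $\var(V_n\mid W)\le C_bQ+bQ^2$ for every $b>0$.

It remains to bound $Q$ from below. Let $J$ be the set of $t\in\{1,\dots,n-m+1\}$ that are counted by $N_R(z)$ for some $z\in\eta'$. For fixed $R$, the sum $\sum_{z\in\eta'}N_R(z)$ has mean $\sigma_R\sqrt n$ and variance $O(\sqrt n)$. The expected number of pairs of points of $\eta'$ within time distance $2R$ is $O(1)$, and so is the contribution of the boundary. Thus $|J|/\sqrt n\to\sigma_R$ in probability.

Given the values $(s,|v|)$ of the points of $\eta'$, their signs are independent and symmetric. So for $t\in J$ we have $|W_t|>1$ with conditional probability at least $1/2$. It follows that $Q\ge|J|/4$ with probability at least $1/3$. Chebyshev's inequality, conditionally on $W$, now gives
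\[
\liminf_n\P(V_n\ge c\sigma_R\sqrt n/10)\ge1/3 .
\]
For large $R$ this contradicts \eqref{eq:contra}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) follows from Theorem~\ref{thm:MCE}(i), since $|\widehat\xi_n-\xi_n|\le\sum_{j\le j_0}N_j^{-1/2+\eps}\to0$. The proof of (ii) has five steps. The first two supply the ingredients of the construction, and the third controls the recursion \eqref{eq:rec}. The last two treat $\Psi_N(\xi_0)$ and the derivative of $\Psi_N$. Constants do not depend on $\xi$, $k$ or $T_0$, and a dot denotes differentiation in $\xi$.

\subsubsection{Differentiation in the parameter}

Call a bounded family $(\psi^\xi)_{\xi\in\cK^\circ}$ of functions on $\R^T$ \emph{regular} if $\partial^a\psi$ is $C^1$ in $(\xi,x)$ for $|a|<\kappa$ and
\[
[\psi]=\sup_{\xi,\ |a|<\kappa,\ t}\Bigl(\|\partial_t\partial^a\psi^\xi\|_\infty+\int_\R\sup_{x:\,x_t=r}|\partial_t\partial^a\psi^\xi(x)|\dd r+\frac1T\|\partial^a\dot\psi^\xi\|_\infty\Bigr)<\infty .
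\]
Define $\dot X^\xi(A)$ like $X^\xi(A)$, with $\dot y^\xi$ in place of $y^\xi$.

\begin{lemma}\label{lem:diff}
There are $p\in(1,2)$ and $C$ such that
\begin{equation}\label{eq:Lp}
\|\rho(X_t^\xi(A))\,\dot X_t^\xi(A)\|_p\le C
\end{equation}
for all $\xi\in\cK$, all $t$, all symmetric $A$ and all Borel $\rho:\R\to[0,1]$ with $\int\rho\le1$. If $\psi$ is regular and $Y$ is a bounded random variable, then $\E[Y\psi^\xi(x+X^\xi(A))]$ is regular and may be differentiated under the expectation by the chain rule.
\end{lemma}

\begin{proof}
We work near a point $\xi^*$. If $\beta_-<\beta^*<\beta_+<2$ are close to $\beta^*$, then $\bar g\in\cL^{\beta_-}\cap\cL^{\beta_+}$. On a small neighbourhood of $\xi^*$,
\[
|y_t^\xi|+|\dot y_t^\xi|\le\bar y_t:=C\bar g(t-s)\bigl(|v|^{-1/\beta_-}+|v|^{-1/\beta_+}\bigr),\qquad\int1\wedge\bar y_t^2\dd z<\infty .
\]
So $X_t^\xi(A)$ and $\dot X_t^\xi(A)$ exist, and by dominated convergence they are continuous in probability in $\xi$. We claim that for some $p\in(1,2)$, uniformly in $\rho$,
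\begin{equation}\label{eq:big}
\int\rho(y_t)\,|\dot y_t|^p\,\one_{\{|\dot y_t|>1\}}\dd z\le C .
\end{equation}
If $\beta^*>1$, this follows from the bound $\bar y_t$ on taking $1<p<\beta_-$.

If $\beta^*\le1$, decrease the exponent in (B)(2), which H\"older's inequality permits, and choose $\beta_\pm$ so that $\beta_+<p<1+\beta_-$. Fix $s$ with $g=g_\xi(t-s)\ne0$. The image of $\mathrm dv$ under $y=y_t$ is $\beta c_\beta^\beta|g|^\beta|y|^{-1-\beta}\dd y$. Moreover $|\dot y_t|\le Cb|y|(1+|\log|y||)$, where $b=1+|\dot g/g|+|\log|g||$. The integral over $v$ in \eqref{eq:big} is therefore at most
\[
Cb^p|g|^\beta\int\rho(y)|y|^{p-1-\beta}(1+|\log|y||)^p\dd y\le Cb^p|g|^\beta ,
\]
because the factor multiplying $\rho$ is integrable on $[-1,1]$ and bounded elsewhere. By (B) the right-hand side has a bounded integral in $s$. This proves \eqref{eq:big}. The inequality persists when $p$ is decreased, so one $p$ serves for all of $\cK$.

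Let $A'=A\cap\{|\dot y_t|>1\}$. The measure of $A'$ and the second moment of $\dot X_t(A\setminus A')$ are bounded. Furthermore $|\dot X_t(A')|^p\le\eta(A')\sum_{z\in\eta\cap A'}|\dot y_t(z)|^p$. By the Mecke formula \cite[Chapter~4]{LastPenrose} and \eqref{eq:big}, applied to translates of $\rho$,
\[
\E\bigl[\rho(X_t(A))|\dot X_t(A')|^p\bigr]\le\E\Bigl[(\eta(A')+1)\int_{A'}\rho(X_t(A)+y_t)|\dot y_t|^p\dd z\Bigr]\le C .
\]
This gives \eqref{eq:Lp}.

For bounded $A$ the process $X^\xi(A)$ is a finite sum. The chain rule and the fundamental theorem of calculus then apply to $\partial^a\psi^\xi(x+X^\xi(A))$ along segments in $\xi$. By \eqref{eq:Lp} the derivative is bounded in $\cL^p$ by $CT[\psi]$, and is therefore uniformly integrable. We may thus take expectations and pass to general $A$ in the integrated identity. Uniform integrability also shows that the expected derivative is continuous in $(\xi,x)$.
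\end{proof}

The seminorm $[\cdot]$ is invariant under translations, and $X(A_k)=\dot X(A_k)=0$ outside an event of probability at most $\lambda_k$. For $\lambda_k\le1$, Lemma~\ref{lem:diff} and H\"older's inequality therefore give
\begin{equation}\label{eq:AD}
\begin{aligned}
\|\cA_k\psi-\psi\|_\infty+\|\cD_k\psi-\psi\|_\infty&\le C\lambda_k\|\psi\|_\infty,\\
[\cA_k\psi-\psi]+[\cD_k\psi-\psi]&\le C\lambda_k^{1-1/p}[\psi].
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{eq:chi}
[\chi_k\circ\psi]\le C[\psi]\qquad\text{if }[\psi]\le\tau_{k+1}.
\end{equation}
Indeed, each term in the chain rule is a $j$th derivative of $\chi_k$, which is $O(\tau_{k+1}^{1-j})$, multiplied by $j$ derivatives of $\psi$. Keep the factor that carries $\partial_t$ or the dot, and bound each of the other $j-1$ factors by $\tau_{k+1}$.

\subsubsection{Functions of high rank}

\begin{lemma}\label{lem:rank}
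\begin{enumerate}
\item[(i)] For each multi-index $a$ with $|a|<\kappa$ there is a regular scalar family $P_a$, depending only on the coordinates in the support of $a$, such that $\|P_a\|_\infty+[P_a]\le C$ and $\E\,\partial^bP_a^\xi(X^\xi)=\one_{\{a=b\}}$ for $|b|<\kappa$. Consequently
\[
\Pi\psi^\xi=\psi^\xi-\sum_{|a|<\kappa}\E[\partial^a\psi^\xi(X^\xi)]\,P_a^\xi
\]
defines a projection onto the regular families of rank $\kappa$.
\item[(ii)] There is a regular family $f^\xi:\R^m\to\R^{d+1}$ of rank $\kappa$ with $\|m^{-1}\E\dot f^\xi(X^\xi)+I\|\le1/2$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:diff} on a compact neighbourhood of $\cK$.

(i) Take $P_0=1$. For $a\ne0$ let $J$ be its support, and let $h\in C_c^\infty(\R)$ equal $1$ near $0$. For multi-indices $b,b'$ of order less than $\kappa$ supported in $J$, put
\[
h_b(x)=\frac{x^b}{b!}\prod_{t\in J}h(x_t),\qquad M_{bb'}(\xi)=\E\bigl[(\partial^bh_{b'})(X^\xi/R)\bigr].
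\]
The variables $X^\xi_t$ form a tight family and $|J|<\kappa$. Hence $M(\xi)\to I$ as $R\to\infty$, uniformly in $\xi$ and $J$. Fix $R$ with $\|M-I\|\le1/2$. By Lemma~\ref{lem:diff}, $M$ is $C^1$ with a uniformly bounded derivative. Then $P_a=R^{|a|}\sum_b(M^{-1})_{ba}h_b(\cdot/R)$ has the required properties.

(ii) Fix $\xi^*\in\cK$. We claim that the tempered distributions
\[
h\mapsto\E\,\partial^bh(X^{\xi^*})\quad(|b|<\kappa),\qquad h\mapsto\partial_{\xi_i}\E h(X^\xi)\big|_{\xi=\xi^*}\quad(1\le i\le d+1)
\]
on $\R^m$ are linearly independent. Take the Fourier transform of a linear relation between them. This gives $c\cdot\nabla_\xi\varphi_{\xi^*}=Q\varphi_{\xi^*}$ in the sense of distributions, with a vector $c$ and a polynomial $Q$. Every $\varphi_\xi$ is even, so $Q$ is even. By (A)(3) and (A)(4) the identity holds pointwise on the open positive orthant. There, $\log\varphi_\xi(ru)=r^\beta\log\varphi_\xi(u)$ yields
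\[
Q(ru)=r^{\beta^*}\bigl(Q(u)+c_1\log r\,\log\varphi_{\xi^*}(u)\bigr),\qquad r>0 .
\]
An even polynomial in $r$ that vanishes at $0$ and is $o(r^2)$ at infinity is zero. So $Q=0$, and then $c=0$ by (A)(4).

By the claim there is $h\in C_c^\infty(\R^m,\R^{d+1})$ such that, at $\xi^*$, we have $\E\,\partial^bh(X^\xi)=0$ for $|b|<\kappa$ and $\nabla_\xi\E h(X^\xi)=mI$. The family $f=\Pi h$ satisfies $\E\dot f^\xi(X^\xi)=-mI$ at $\xi^*$. By continuity it satisfies the required inequality near $\xi^*$. Now glue finitely many such families by a smooth partition of unity in $\xi$. The derivatives of the partition do not contribute to $\E\dot f^\xi(X^\xi)$, since each family has mean zero.
\end{proof}

\subsubsection{The induction over scales}

We suppress $\xi$ in this step. Put
\[
r_k=T_k^{-\delta/4},\qquad\pi_k=\exp(-T_k^{\eps^2}),\qquad\Delta_k=\chi_k\circ\cA_kS_k-\cA_kS_k .
\]
The function $\Delta_k$ and all its derivatives vanish where $|\cA_kS_k|<2\tau_{k+1}$. If $\psi_k$ has rank $\kappa$, then so does $S_k$ by stationarity. Since $\cD_k=\cA_k^{-1}$, the recursion \eqref{eq:rec} then reads
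\begin{equation}\label{eq:R}
R_k:=\psi_{k+1}-S_k=\cD_k\Delta_k-Q_k,\qquad Q_k=\sum_{|a|<\kappa}\E\bigl[\partial^a\Delta_k(X(A_k^c))\bigr]P_a .
\end{equation}
As $\eps\le\delta/100$, we may assume that $T_0$ is so large that for all $k$
\begin{equation}\label{eq:sizes}
\lambda_k+\pi_k\le T_k^{-\delta/2},\qquad q_kq_{k+1}\le T_k^{\delta/4},\qquad2r_{k+1}\le r_k .
\end{equation}

\begin{proposition}\label{prop:ind}
If $T_0$ is large enough, the following hold for all $k\ge0$ and $\xi\in\cK^\circ$.
\begin{enumerate}
\item[(a)] $\psi_k$ is regular and of rank $\kappa$, with $\|\psi_k\|_\infty\le5\tau_k$ and $[\psi_k]\le T_k^\eps$.
\item[(b)] For every symmetric $E\subseteq A_k^c\cap\{s\le-T_k\}$ and every $x\in\R^{T_{k+1}}$ with $|x|_\infty\le r_k$,
\[
\P\bigl(|\cA_kS_k(X(A_k^c\setminus E)+x)|>\tau_{k+1}\bigr)\le\pi_k .
\]
\item[(c)] $\|Q_k\|_\infty+[Q_k]\le T_k^C\pi_k^{1-1/p}\le T_k^{-1}$.
\end{enumerate}
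\end{proposition}

\begin{proof}
Part (a) holds for $k=0$, since $\|\psi_0\|_\infty\le CT_0$ and $[\psi_0]\le C$. Assume (a) at levels up to $k$, and (b) and (c) at levels below $k$. We prove (b) and (c) at level $k$, and (a) at level $k+1$. For $l\le k$ we have $[S_l]\le C[\psi_l]$, so \eqref{eq:AD} and \eqref{eq:chi} give
\begin{equation}\label{eq:Delta}
[\cA_lS_l]+[\Delta_l]\le CT_l^\eps,\qquad\|\Delta_l\|_\infty\le Cq_l\tau_l .
\end{equation}

\emph{Step 1: remote jumps.} For $1\le j\le q_k$ let $E_j=A_k^c\cap\{s\le(j-2)T_k\}$. If $(s,v)\in E_j$ and $(j-1)T_k\le t\le jT_k$, then $t-s\ge T_k\vee\dist(s,[0,T_{k+1}])$. Hence
\begin{equation}\label{eq:remote}
|v|>T_k^\delta(t-s)^{-1-2\delta}.
\end{equation}
Together with \eqref{eq:delta} this gives $|y_t|\le CT_k^{-\delta/2}$ on $E_j$, and
\[
\int_{E_j}y_t^2\dd z\le C\int_{T_k}^\infty|g(x)|^\beta\dd x\le CT_k^{-2\delta}.
\]
For symmetric $E\subseteq E_j$ we have $\E e^{uX_t(E)}=\exp\int_E(\cosh(uy_t)-1)\dd z$. It follows that
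\begin{equation}\label{eq:exp}
\E\exp\bigl(T_k^{\delta/2}|X_t(E)|\bigr)\le C,\qquad t\in B_{k,j}.
\end{equation}

\emph{Step 2: conditional means.} We show that
\begin{equation}\label{eq:mean}
\bigl|\E\,\psi_k\bigl(X_{B_{k,j}}(E_j^c)+x\bigr)\bigr|\le1\qquad\text{if }|x|_\infty\le2r_k .
\end{equation}
Let $i$ be the smallest index with $T_i\ge T_k^\eps$. By \eqref{eq:R}, $\psi_k$ is a sum of at most $T_k$ \emph{base terms} and at most $T_k$ time shifts of the remainders $R_l$, $i\le l<k$. As base terms we take shifts of $\psi_i$ if $i\ge1$, and shifts of $f$ if $i=0$. Each base term $\phi$ has rank $\kappa$, depends on at most $T_k^{2\eps}$ coordinates, and satisfies $[\phi]\le T_k^\eps$.

Consider a base term, and restrict all vectors to its coordinates. Put $G(x)=\E\phi(X(E_j^c)+x)$ and $W=X(E_j)$. Then $\E\,\partial^aG(W)=0$ for $|a|<\kappa$. By \eqref{eq:exp}, both $|x|_1$ and the $\cL^\kappa$-norm of $|W|_1$ are at most $r=CT_k^{-\delta/8}$. Expanding $\partial^aG(W)$ around $0$ and taking expectations, we obtain
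\[
|\partial^aG(0)|\le\sum_{|a|<h<\kappa}r^{h-|a|}\max_{|b|=h}|\partial^bG(0)|+T_k^\eps r^{\kappa-|a|}.
\]
Downward induction on $|a|$ gives $|\partial^aG(0)|\le CT_k^\eps r^{\kappa-|a|}$. One more Taylor expansion gives $|G(x)|\le CT_k^\eps r^\kappa\le CT_k^{\eps-3}$. So the base terms contribute at most $1/2$ to \eqref{eq:mean}.

Next consider $R_l$ acting on a block $B=\Z\cap(t_0,t_0+T_{l+1}]\subseteq B_{k,j}$, and let $A=A_l+(t_0,0)$. Points of $E_j$ satisfy $s\le t_0-T_k\le t_0-T_l$. By \eqref{eq:remote} with $t=t_0$, they lie outside $A$. Integrating out the points in $A$ therefore cancels $\cD_l$:
\[
\E\,\cD_l\Delta_l\bigl(X_B(E_j^c)+x_B\bigr)=\E\,\Delta_l\bigl(X_B(A^c\setminus E_j)+x_B\bigr).
\]
Since $2r_k\le r_l$, part (b) at level $l$ and stationarity bound this by $\|\Delta_l\|_\infty\pi_l$. By (c) and $T_l\ge T_k^\eps$, all remainders together contribute at most $T_k^C\exp(-(1-1/p)T_k^{\eps^3})\le1/2$. This proves \eqref{eq:mean}.

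\emph{Step 3: proof of (b).} Let $X'(A_k)$ be an independent copy of $X(A_k)$. Then $\cA_kS_k(X(A_k^c\setminus E)+x)=\sum_{j=1}^{q_k}V_j$, where
\[
V_j=\E\bigl[\psi_k\bigl((X(A_k^c\setminus E)+X'(A_k)+x)_{B_{k,j}}\bigr)\bigm|\eta\bigr].
\]
We have $|V_j|\le5\tau_k$. Since $g$ vanishes on $(-\infty,0)$, the variable $V_j$ is $\cF_{jT_k}$-measurable. As $E\subseteq E_j$, the conditional mean $\bar V_j=\E[V_j\mid\cF_{(j-2)T_k}]$ is the expectation in \eqref{eq:mean}, evaluated at the random vector $(x+X(E_j\setminus E))_{B_{k,j}}$. By \eqref{eq:exp} and \eqref{eq:mean},
\[
\sum_j|\bar V_j|\le q_k\le\tau_{k+1}/2
\]
outside an event of probability at most $CT_{k+1}\exp(-T_k^{\delta/4})$.

The variables $V_j-\bar V_j$ with $j$ odd are martingale differences, and so are those with $j$ even. Since $\tau_{k+1}=q_k^{1/2+\eps}\tau_k$, Azuma's inequality gives
\[
\P\Bigl(\Bigl|\sum_j(V_j-\bar V_j)\Bigr|>\tau_{k+1}/2\Bigr)\le C\exp(-cq_k^{2\eps})\le C\exp(-cT_k^{8\eps^2}).
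\]
For large $T_0$ the two probabilities add up to at most $\pi_k$.

\emph{Step 4: proof of (c) and (a).} By (b) with $E=\emptyset$ and $x=0$, the function $\Delta_k$ and its derivatives vanish at $X(A_k^c)$ outside an event of probability at most $\pi_k$. By Lemma~\ref{lem:diff}, H\"older's inequality and \eqref{eq:Delta}, each coefficient of $Q_k$ and its derivative in $\xi$ are bounded by $T_k^C\pi_k^{1-1/p}$. There are at most $(T_{k+1}+1)^\kappa$ coefficients, and (c) follows.

Finally, $\psi_{k+1}=\cD_k(\chi_k\circ\cA_kS_k)-Q_k$ is regular and of rank $\kappa$. For large $T_0$,
\[
\|\psi_{k+1}\|_\infty\le3e^{2\lambda_k}\tau_{k+1}+1\le5\tau_{k+1},\qquad[\psi_{k+1}]\le CT_k^\eps\le T_{k+1}^\eps .
\]
None of the requirements on $T_0$ depends on $k$, so the induction is complete.
\end{proof}

\subsubsection{Asymptotic normality of the estimating function}

In this step all functions are taken at $\xi_0$. Let $\Omega_k=\{|\cA_kS_k(X)|>\tau_{k+1}\}$. We have $X=X(A_k^c)$ when $\eta(A_k)=0$, so Proposition~\ref{prop:ind}(b) and \eqref{eq:sizes} give $\P(\Omega_k)\le T_k^{-\delta/2}$. Write
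\begin{equation}\label{eq:split}
R_k=\Delta_k+(\cD_k\Delta_k-\Delta_k)-Q_k .
\end{equation}
Using \eqref{eq:AD} and \eqref{eq:Delta} we obtain
\begin{equation}\label{eq:R2}
\|R_k(X)\|_2\le Cq_k\tau_kT_k^{-\delta/4}\le C\tau_k .
\end{equation}

Put $U_{k,j}=\psi_k(X_{B_{k,j}})$, and let $E_1$ be as in Step~1. By \eqref{eq:exp} and \eqref{eq:mean}, the conditional expectation of $U_{k,1}$ given $\eta\cap E_1$ has $\cL^2$-norm at most $C$. The variable $U'=\psi_k(X(A_k^c))$ satisfies $\|U_{k,1}-U'\|_2\le10\tau_k\lambda_k^{1/2}$. Its conditional expectations given $\eta\cap E_1$ and given $\cF_{-T_k}$ coincide. Therefore
\begin{equation}\label{eq:past}
\|\E[U_{k,1}\mid\cF_{-T_k}]\|_2\le C\tau_kT_k^{-\delta/4}.
\end{equation}

We now use a martingale approximation in the manner of Gordin \cite{Gordin}, at every level. Define the stationary martingale differences
\[
M_{k,j}=\E[U_{k,j}+U_{k,j+1}\mid\cF_{jT_k}]-\E[U_{k,j}+U_{k,j+1}\mid\cF_{(j-1)T_k}].
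\]
With $Y_j=\E[U_{k,j}\mid\cF_{(j-1)T_k}]$ we have
\[
U_{k,j}-M_{k,j}=Y_j-Y_{j+1}+\E[U_{k,j+1}\mid\cF_{(j-1)T_k}].
\]
Hence \eqref{eq:past} gives
\begin{equation}\label{eq:mart}
\Bigl\|\sum_{j=1}^J(U_{k,j}-M_{k,j})\Bigr\|_2\le C\tau_k\qquad\text{for }J\le T_k^{\delta/4}.
\end{equation}
By \eqref{eq:R2} and \eqref{eq:mart}, the sum $U_{k+1,1}+U_{k+1,2}$ is within $C\tau_k$ of $\sum_{j\le2q_k}M_{k,j}$ in $\cL^2$. Applying the orthogonal projection $\E[\,\cdot\mid\cF_{T_{k+1}}]-\E[\,\cdot\mid\cF_0]$, we get
\begin{equation}\label{eq:levels}
\Bigl\|M_{k+1,1}-\sum_{j=1}^{q_k}M_{k,j}\Bigr\|_2\le C\tau_k\le C\sqrt{T_0T_{k+1}}\;T_k^{-\eps}.
\end{equation}
The shifts of this difference by multiples of $T_{k+1}$ are again martingale differences, and so are orthogonal.

Let $T_{k+1}\le N<T_{k+2}$ and $N'=T_k\lfloor N/T_k\rfloor$, and put $e_i=\sum_{l\ge i}T_l^{-\eps}$. By \eqref{eq:sizes} we may use \eqref{eq:mart} with $J=N'/T_k$. Combining it with \eqref{eq:levels} at the levels $i,\dots,k-1$ yields
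\[
\Bigl\|\sqrt N\,\Psi_N(\xi_0)-\frac1{\sqrt N}\sum_{j=1}^{N'/T_i}M_{i,j}\Bigr\|_2\le C\sqrt{T_0}\,e_i,\qquad i\le k .
\]
Note that $N'/N\to1$. For fixed $i$, the central limit theorem for square integrable, stationary, ergodic martingale differences \cite{Bil} shows that the normalized sum converges in law to $\mathcal N(0,\Sigma_i)$, where $\Sigma_i=\cov(M_{i,1})/T_i$. Since $e_i\to0$, the last display shows that $\Sigma_i$ has a limit $\Sigma_\infty$ and that
\begin{equation}\label{eq:CLT}
\sqrt N\,\Psi_N(\xi_0)\xrightarrow{\ \cL\ }\mathcal N_{d+1}(0,\Sigma_\infty).
\end{equation}

\subsubsection{Convergence of the estimator}

Let $\mathcal B_N$ be the closed ball of radius $2N^{-1/2+\eps}$ around $\xi_0$, with $N$ so large that $\mathcal B_N\subset\cK^\circ$. Since $N\ge T_k^{1+4\eps}$, the radius is at most $2T_k^{-1/2}$. For $l<k$ and $\xi\in\mathcal B_N$, \eqref{eq:Delta} gives
\[
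\|(\cA_lS_l)^\xi-(\cA_lS_l)^{\xi_0}\|_\infty\le CT_{l+1}^{1/2}T_l^\eps<\tau_{l+1}.
\]
Outside $\Omega_l$ we therefore have $\dot\Delta_l^\xi(X)=0$ for all $\xi\in\mathcal B_N$ simultaneously. By \eqref{eq:split}, \eqref{eq:AD} and Proposition~\ref{prop:ind}(c),
\begin{equation}\label{eq:Rdot}
T_{l+1}^{-1}\,\E\sup_{\xi\in\mathcal B_N}\|\dot R_l^\xi(X)\|\le CT_l^\eps\bigl(\P(\Omega_l)+\lambda_l^{1-1/p}\bigr)+T_l^{-1}\le CT_l^{-\eps}.
\end{equation}
In particular, the matrices $G_i=\E\dot\psi_i^{\xi_0}(X)/T_i$ converge to a matrix $G$ with $\|G-G_0\|\le Ce_0$. We have $\|G_0+I\|\le1/2$ by Lemma~\ref{lem:rank}, and $e_0\to0$ as $T_0\to\infty$. So $G$ is invertible when $T_0$ is large.

By \eqref{eq:Rdot}, the supremum over $\mathcal B_N$ of
\[
\Bigl\|\dot\Psi_N(\xi)-\frac1N\sum_{j=1}^{N'/T_i}\dot\psi_i^\xi(X_{B_{i,j}})\Bigr\|
\]
has expectation at most $Ce_i$. For fixed $i$, the function $\dot\psi_i$ is bounded and continuous. The ergodic theorem and bounded convergence then show that the average above tends to $G_i$ in probability, uniformly on $\mathcal B_N$. Letting $i\to\infty$, we conclude that uniformly on $\mathcal B_N$
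\begin{equation}\label{eq:expansion}
\Psi_N(\xi)=\Psi_N(\xi_0)+(G+o_\P(1))(\xi-\xi_0).
\end{equation}

Now let $\tilde\xi$ be any estimate with $\tilde\xi-\xi_0=o_\P(N^{-1/2+\eps})$, and let $\xi'$ be its $N$-update. With probability tending to one, the ball used in the update lies in $\mathcal B_N$ and contains the point $\xi_0-G^{-1}\Psi_N(\xi_0)$. At that point $\Psi_N=o_\P(N^{-1/2})$, by \eqref{eq:CLT} and \eqref{eq:expansion}. Hence also $\Psi_N(\xi')=o_\P(N^{-1/2})$, and \eqref{eq:expansion} gives
\begin{equation}\label{eq:update}
\xi'-\xi_0=-G^{-1}\Psi_N(\xi_0)+o_\P(N^{-1/2})=O_\P(N^{-1/2}).
\end{equation}

By \eqref{eq:delta} we have $\zeta_k=O(|k|^{-2\delta})$. Theorem~\ref{thm:MCE}(i) thus gives $\xi_n-\xi_0=O_\P(n^{-\delta})=O_\P(N_{j_0}^{-1/2})$. Moreover $N_{j+1}^{-1/2}=o(N_j^{-1/2+\eps})$. So \eqref{eq:update} applies to each of the updates in turn. The last one has $N=n$, and (ii) follows from \eqref{eq:CLT} with $V(\xi_0)=G^{-1}\Sigma_\infty(G^{-1})^\top$.\qed

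\subsection{Proof of Theorem~\ref{thm:lower}}

\subsubsection{A common construction}

Partition $[0,1)$ into consecutive intervals $I_j$, $j\ge0$, of length $1/((j+1)(j+2))$. For $j\ge1$ regard $I_j$ as a probability space, and let $(Y_{j,t})_{t\ge1}$ be an i.i.d.\ sequence of symmetric variables on it. Given $\vartheta>0$ and $b_{j,t}\ge0$, put $g=(2\vartheta)^{1/\beta}$ on $I_0$ and
\[
g(t+r)=\sgn(Y_{j,t}(r))\bigl(b_{j,t}|Y_{j,t}(r)|^{\beta_0}/|I_j|\bigr)^{1/\beta},\qquad r\in I_j,\quad j,t\ge1 .
\]
Set $g=0$ elsewhere. Then $\|g\|_\beta^\beta=\vartheta+\sum_{j,t}b_{j,t}\E|Y_{j,1}|^{\beta_0}$. In both models this will equal $\theta+c$ for a constant $c\ge0$. Thus $\varphi_\xi(u)=\exp(-(\theta+c)u^\beta)$, and (A) holds with $m=1$.

From now on $\beta=\beta_0$, and $\nu$ is the L\'evy measure of $L$. Splitting the time axis according to the fractional part gives a decomposition $X=\sum_{j\ge0}X^{(j)}$ into independent processes. The variables $X^{(0)}_t$ are i.i.d.\ with the density $p_\vartheta$ of $L_\vartheta$. For $j\ge1$,
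\[
X^{(j)}_t=\sum_{(l,x,Y):\ l<t}x\,b_{j,t-l}^{1/\beta}\,Y_{t-l},
\]
where the triples form a Poisson process. Its intensity is the product of counting measure on $\Z$, the measure $\nu$, and the law of $(Y_{j,t})_t$.

Let $\bar p(x)=(1+|x|)^{-1-\beta}$. We use the standard bounds $c\bar p\le p_\vartheta\le C\bar p$ and $|xp_\vartheta'|+|p_\vartheta''|\le C\bar p$ for $\vartheta\in[1,3]$; see \cite{Zol}. Write $\|\cdot\|_*$ for the norm of $\cL^2(\mathrm dx/\bar p)$. Comparison with the Hellinger distance gives, for any density $q$,
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}(q^{\otimes n},p_\vartheta^{\otimes n})\le C\sqrt n\,\|q-p_\vartheta\|_* .
\end{equation}

If the conclusion of the theorem fails for some $(\widehat\theta_n)$, then there are a constant $C_0$ and a Borel set $\Theta_0$ of positive measure such that
\begin{equation}\label{eq:tight}
\P_\theta(\sqrt n|\widehat\theta_n-\theta|>C_0)\le1/8\qquad\text{for all $n$ and all }\theta\in\Theta_0 .
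\end{equation}

\subsubsection{The first model}

Here a single jump in the past imitates a change of $\theta$. Take $\vartheta=\theta$. We shall choose $M_j$, then $\ell_j$, and then $n_j$. Put $h_j=j/\sqrt{n_j}$ and $J_j=\{y:M_j^{-1}\le|y|^\beta\le M_j\}$. Let the law of $Y_{j,t}$ be $h_j\nu$ on $J_j$, with the remaining mass at $0$. Let
\[
b_{j,t}=\frac{|I_j|}{M_j2^{i+1}n_j}\qquad\text{for }2^in_j\le t<2^{i+1}n_j,\quad1\le i\le\ell_j,
\]
and $b_{j,t}=0$ otherwise. Then $|g(x)|^\beta\le1/x$ for $x\ge1$.

For $1\le|a|^\beta\le1+1/M_j$, the sum of $X_t^{(0)}$ and an independent copy of $aY_{j,1}$ has density
\[
q=p_\theta+h_j|a|^\beta\int_{aJ_j}(p_\theta(\cdot-y)-p_\theta)\,\nu(\mathrm dy).
\]
Over all of $\R$, the principal value of this integral equals $\partial_\theta p_\theta$. For $r\ge1$, the part over $|y|<1/r$ is bounded by $Cr^{\beta-2}\bar p$. The part over $|y|>r$ is bounded by $C(\bar p\wedge r^{-\beta})$, since $\bar p*\bar p\le C\bar p$. Both bounds tend to $0$ in $\|\cdot\|_*$ as $r\to\infty$. Furthermore, $\theta\mapsto p_\theta$ is $C^1$ in this norm, by scaling and dominated convergence. We can therefore fix $M_j$ so that, for all large $n_j$,
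\begin{equation}\label{eq:mimic}
\|q-p_{\theta+h_j}\|_*\le h_j/j^2\qquad\text{uniformly in $\theta$ and $a$.}
\end{equation}

Consider the points $(l,x,Y)$ of $X^{(j)}$ for which $\{1-l,\dots,n_j-l\}$ lies in one of the $\ell_j$ dyadic blocks above and $1\le|x|^\beta b_{j,1-l}\le1+1/M_j$. The $i$th block admits at least $2^{i-1}n_j$ values of $l$. By the scaling of $\nu$, the number of such points is thus Poisson with a finite mean $\lambda\ge c_j\ell_j$, where $c_j>0$ does not depend on $\ell_j$ or $n_j$. Fix $\ell_j\ge1/c_j$, so that $\lambda\ge1$.

Add one further point of this kind, drawn from the normalized intensity. The new law of the Poisson process has a density with second moment $1+1/\lambda\le2$. The extra point adds i.i.d.\ copies of $aY_{j,1}$ to $X_1,\dots,X_{n_j}$, where $a=xb_{j,1-l}^{1/\beta}$. By \eqref{eq:TV} and \eqref{eq:mimic}, the resulting sample is within $C/j$ in total variation of the sample with parameter $\theta+h_j$. Consequently
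\begin{equation}\label{eq:two}
\P_{\theta+h_j}(F)\le\sqrt{2\,\P_\theta(F)}+C/j,\qquad F\in\sigma(X_1,\dots,X_{n_j}).
\end{equation}

It remains to choose $n_j$. Below, $C_j$ does not depend on $n_j$. We have $\sum_tb_{j,t}\le C_j$, so the $j$th component contributes at most $C_jn_j^{-1/2}$ to $\|g\|_\beta^\beta$. For $k\ne0$, the variables $Y_{j,t}$ and $Y_{j,t+k}$ are both non-zero with probability at most $C_j/n_j$. The contribution to $\zeta_k$ is therefore at most $C_j/n_j$, and it vanishes for $|k|>2^{\ell_j+1}n_j$. So the contribution to $\sum_{0<|k|\le n}\zeta_k$ is at most $C_j(1\wedge n/n_j)$. Choose $n_j$ so large that the law of $Y_{j,t}$ is well defined, \eqref{eq:mimic} holds, and
\[
h_j+C_jn_j^{-1/2}\le2^{-j},\qquad C_j(1\wedge n/n_j)\le2^{-j}\omega_n\quad\text{for all }n .
\]
The model then has the properties stated in (i).

Suppose that \eqref{eq:tight} holds. By Steinhaus' theorem, for every large $j$ the set $\Theta_0$ contains a pair $\theta,\theta+h_j$. Apply \eqref{eq:two} to $F=\{\widehat\theta_{n_j}>\theta+h_j/2\}$. For $j>2C_0$ this gives $7/8\le1/2+C/j$, which is false for large $j$.

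\subsubsection{The second model}

Write $\theta=1+\sum_{j\ge1}d_j2^{-j}$ in binary, using the terminating expansion where there is a choice. Take $\vartheta=1$, let the $Y_{j,t}$ be random signs, and put $b_{j,t}=d_j16^{-j}\one_{\{t\le8^j\}}$. Then $\|g\|_\beta^\beta=\theta$, and $|g(x)|^\beta\le Cx^{-5/4}$ for $x\ge1$.

Let $n_j=j4^j\le8^j$ and suppose that $d_j=1$. Given the pairs $(l,x)$, the variables $X_t^{(j)}$, $1\le t\le n_j$, are independent weighted sums of random signs. Their variances are at most
\[
V_j=16^{-2j/\beta}\sum_{(l,x):\ |l|\le8^j}x^2=O_\P(4^{-j/\beta}).
\]
If $V_j\le1$ and $W$ is one of these sums, Taylor's formula and Khintchine's inequality give, conditionally,
\[
|\E p_1(x-W)-p_1(x)|\le C\bar p(x)\,\E[W^2(1+|W|)^3]\le CV_j\,\bar p(x).
\]
By \eqref{eq:TV}, changing the digit $d_j$ changes the law of $(X_1,\dots,X_{n_j})$ by at most $C\,\E[1\wedge\sqrt{n_j}V_j]$ in total variation. This bound does not depend on the other digits, and it tends to $0$ because $\beta<2$. On the other hand, the change moves $\theta$ by $2^{-j}=\sqrt{j/n_j}$.

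By the Lebesgue density theorem, for every large $j$ the set $\Theta_0$ fills more than half of some dyadic interval of length $2^{1-j}$. It then contains two points that differ only in the digit $d_j$. This contradicts \eqref{eq:tight}.\qed

\end{document}
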